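\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aa}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Optimal rates of spectral approximation for substitution systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Schr\"odinger operators along the iterates $S^n(\omega_0)$ of a substitution with stretch factor $\lambda_0$ on a lattice in a homogeneous Lie group. Band, Beckus, Pogorzelski and Tenenbaum bounded the Hausdorff distance between their spectra and the limit spectrum $\Sigma$ by $C\lambda_0^{-n}$. We bound it by the scale on which polynomials of degree $c\lambda_0^n$ resolve the set $\Sigma$. The new bound contains the old one, and it has a strictly larger exponent whenever $\Sigma$ is porous. At gap edges the exponent doubles. For every non-periodic Schr\"odinger operator generated by a primitive substitution on $\Z$, and periodic $\omega_0$, we prove that the new bound gives the exact exponential rate. We also determine the asymptotics of the distance between the underlying subshifts on every lattice.
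\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and guiding example}

Let $V:\Z^d\to\R$ take finitely many values, and let $H_V$ act on $\ell^2(\Z^d)$ by
\[
(H_V\psi)(x)=\sum_{|y-x|=1}\psi(y)+V(x)\psi(x).
\]
If $V$ is generated by a substitution $S$, one usually approximates the spectrum $\Sigma$ of $H_V$ by the spectra $\sigma_n$ belonging to the iterates $S^n(\omega_0)$ of a periodic configuration, because Floquet--Bloch theory applies to them. We ask how fast $d_n:=d_H(\sigma_n,\Sigma)$ tends to zero, where $d_H$ is the Hausdorff distance.

Band, Beckus, Pogorzelski and Tenenbaum \cite{BBPT} studied this question for the substitutions on lattices in homogeneous Lie groups introduced in \cite{BHP}. For primitive $S$ they characterize, through a finite graph, when the subshifts generated by $S^n(\omega_0)$ converge to the substitution subshift $\Omega(S)$. By \cite{BBdN18}, this is equivalent to convergence of the spectra for all operators. In that case they prove \cite[Theorem~2.18, Corollary~2.19]{BBPT}
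\begin{equation}\label{eq:old}
\delta_n:=\delta_H\big(\overline{\Orb(S^n(\omega_0))},\Omega(S)\big)\le C\lambda_0^{-n},\qquad d_n\le C\lambda_0^{-n}.
\end{equation}
Here $\lambda_0>1$ is the stretch factor and $\delta_H$ is the Hausdorff metric on subshifts. The second bound is deduced from the first by the Lipschitz estimates of \cite{BBC19,BT25}. See \cite{Ten24} for dimension one and \cite{Bec26} for an overview. For arbitrary $\omega_0$, the subshifts converge along arithmetic progressions \cite{Poll}.

We replace the spectral estimate in \eqref{eq:old} by one that depends on the shape of $\Sigma$. To each compact $K\subseteq\R$ we attach numbers $\varrho_k(K)=O(1/k)$ and their decay exponent $\beta(K)\ge1$, see Definition~\ref{def:res}. Our results are the following.

\begin{itemize}
\item On every lattice, $d_n\le6\varrho_{\lfloor c\lambda_0^n\rfloor}(\Sigma)$, see Theorem~\ref{thm:upper}. Neither primitivity nor the graph criterion is needed. It is enough that the spectra of the given operator converge.
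\item Gap edges converge at the rate $\lambda_0^{-2n}$, and $\beta(\Sigma)>1$ for porous $\Sigma$, see Corollaries~\ref{cor:edges} and~\ref{cor:porous}.
\item For each non-periodic Schr\"odinger operator on $\Z$ with primitive $S$ and periodic $\omega_0$, the bound is optimal: $\limsup_n d_n^{1/n}=\lambda_0^{-\beta(\Sigma)}$, see Theorem~\ref{thm:exact}. Thus the exponential rate is determined by the set $\Sigma$ and does not depend on $\omega_0$.
\item If $\Omega(S)$ is infinite and $\omega_0$ is periodic, then $\lambda_0^n\delta_n$ has a positive limit on every lattice, see Theorem~\ref{thm:subshift}. So the gain for the spectra cannot be obtained by improving the first bound in \eqref{eq:old}.
\end{itemize}

The upper bound has a short proof, and most of the work goes into its optimality. The equality for the rate does not extend to all operators on $\Z^2$, see Example~\ref{ex:fail}. On $\Z$ we determine the exponential rate, but not the size of each $d_n$ up to constants.

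Several ingredients have predecessors. Spectra are compared through norms of polynomials in \cite{Ell82}, and quantitatively, with polynomials of degree two, in \cite{BB16}. We let the degree grow like $\lambda_0^n$, so that the spectra become norming sets for each other, as in \cite{CL08}. Localization of norms of band operators is well known, see \cite{LS14}. The relation between the density of a set and the smoothness of its Green function is studied in \cite{CT04}. Our gap counting is a local form of an argument from \cite{AMS90,Las94}, see also \cite{Ten25}, and the quantity $\ell$ below goes back to \cite{JL99}.

Section~\ref{sec:main} states the main results and Section~\ref{sec:appl} contains applications. Sections~\ref{sec:upper} and~\ref{sec:exact} prove the two main theorems. Section~\ref{sec:subshift} treats the subshifts.

\subsection{The underlying dynamical system}

We use the setting of \cite[Section~2.1]{BBPT}. Thus $\Gamma$ is a uniform lattice in a group $\mathbb G$ with a proper left-invariant metric $d$. An automorphism $D$ of $\mathbb G$ multiplies distances by $\lambda_0$ and maps $\Gamma$ into itself. For a finite alphabet $\Aa$ and $\omega\in\Aa^\Gamma$, the map $S$ replaces each letter $\omega(x)$ by a patch on $D(x\mathcal F)\cap\Gamma$, where $\mathcal F$ is a bounded fundamental domain. It satisfies $S(x\omega)=D(x)S(\omega)$. Block substitutions on $\Z^d$ are the basic examples.

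Let $B(x,r)$ be the open ball in $\Gamma$, and let $W(\omega)_F$ be the set of patches of shape $F$ occurring in $\omega$. For two subshifts, $\delta_H=1/(r+1)$, where $r$ is the supremum of the radii for which their patches of shape $B(e,r)$ agree. We use the following facts.

\begin{enumerate}[(P1)]
\item The group $\Gamma$ is finitely generated and nilpotent, and $|B(e,r)|/r^\kappa$ has a positive limit for some $\kappa>0$ \cite{BHP}.
\item There are a finite set $T\subseteq\Gamma$ and $C_T>0$ such that, for $1\le r\le\lambda_0^j/C_T$, every ball of radius $r$ lies in the support of $S^j(\omega|_{xT})$ for some $x\in\Gamma$ \cite[Proposition~5.3]{BBPT}. Hence $W(S^j(\omega))_{B(e,r)}$ is determined by $W(\omega)_T$.
\item If $S$ is primitive, then $\Omega(S)$ is minimal and linearly repetitive \cite[Theorem~2.9]{BBPT}.
\end{enumerate}

An \emph{operator} $H$ means a strongly pattern equivariant Schr\"odinger operator with finite range. This is a family of self-adjoint operators
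\[
(H_\omega\psi)(x)=\sum_{y\in B(e,R)}t_y(x^{-1}\omega)\psi(xy),\qquad \omega\in\Aa^\Gamma,
\]
on $\ell^2(\Gamma)$, where $t_y(\omega)$ depends only on $\omega|_{B(e,R)}$. We fix $M\ge1$ with $\|H_\omega\|\le M$ for all $\omega$ and put $\sigma_n:=\sigma(H_{S^n(\omega_0)})$. The letters $C,c$ denote positive constants that may change from line to line. They never depend on an iteration number, a length, a degree or an energy.

\subsection{A guiding example: Period doubling and Thue--Morse}

Both substitutions below act on $\{0,1\}^\Z$ with $\lambda_0=2$, and both satisfy the criterion of \cite{BBPT} for every $\omega_0$. So \eqref{eq:old} gives $d_n\le C2^{-n}$ for both. Their true rates differ.

\begin{proposition}\label{prop:guide}
Let $g\neq0$ and let $\omega_0$ be periodic.
\begin{enumerate}[(a)]
\item For the period doubling substitution $0\mapsto01$, $1\mapsto00$ with the potential $V(j)=g\,(\omega(j)-\omega(j+1))$, there is $A>0$ with
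\[
d_n\le Cn^A(16+2g^2)^{-n/4},\qquad n\in\N.
\]
\item For the Thue--Morse substitution $0\mapsto01$, $1\mapsto10$ with the potential $V(j)=g\,\omega(j)$, we have $\sum_n2^nd_n=\infty$.
\end{enumerate}
\end{proposition}

Part (a) improves the exponent at every coupling, and by an arbitrarily large amount as $|g|\to\infty$. The proof is given in Section~\ref{subsec:1d}.

\section{Main results for general substitution systems}\label{sec:main}

\subsection{The resolution of a compact set}

Polynomials have complex coefficients, and we write $\|P\|_K:=\max_K|P|$.

\begin{definition}\label{def:res}
Let $K\subseteq\R$ be nonempty and compact. For $E\in\R$ and $k\in\N$, put
\[
\varrho_k(K,E):=\inf\big\{\eps>0\ \big|\ |P(E+i\eps)|>2\|P\|_K\text{ for some $P$ with }\deg P\le k\big\}.
\]
The \emph{resolution} of $K$ in degree $k$ and the \emph{resolution exponent} of $K$ are
\[
\varrho_k(K):=\sup_{E\in\R}\varrho_k(K,E),\qquad
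\beta(K):=\liminf_{k\to\infty}\frac{-\log\varrho_k(K)}{\log k}.
\]
\end{definition}

The resolution is non-increasing in $k$. Let $\mathsf T_k$ be the Chebyshev polynomial. For $z=\cos(s+it)$ we have $|\mathsf T_k(z)|\ge\sinh(k|t|)\ge k\sinh|t|\ge k|\im z|$. Hence
\begin{equation}\label{eq:cheb}
\varrho_k(K)\le 2M/k\quad\text{for }K\subseteq[-M,M],
\end{equation}
and $\beta(K)\in[1,\infty]$. If $K$ contains an interval, the Bernstein--Walsh inequality at its midpoint gives $\varrho_k(K)\ge c/k$, so $\beta(K)=1$.

We call $K$ \emph{porous} with constant $\pi_0\in(0,1)$ if every bounded interval $J$ contains an open interval of length $\pi_0|J|$ that is disjoint from $K$.

\subsection{First main result: A rate determined by the limit spectrum}

\begin{theorem}\label{thm:upper}
Let $S$ be a substitution on $\Aa^\Gamma$ and let $H$ be an operator. There are $c>0$ and $p,n_1\in\N$ with the following property. For every $\omega_0\in\Aa^\Gamma$ the limits $\Sigma_n:=\lim_{j\to\infty}\sigma_{n+jp}$ exist, and for $n\ge n_1$ and $k_n:=\lfloor c\lambda_0^n\rfloor$ we have
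\begin{enumerate}[(a)]
\item $\frac45\|P\|_{\Sigma_n}\le\|P\|_{\sigma_n}\le\frac54\|P\|_{\Sigma_n}$ whenever $\deg P\le k_n$;
\item $d_H(\sigma_n,\Sigma_n)\le6\min\{\varrho_{k_n}(\Sigma_n),\varrho_{k_n}(\sigma_n)\}$.
\end{enumerate}
In particular, if $\sigma_n$ converges to a set $\Sigma$, then
\[
d_n\le6\varrho_{k_n}(\Sigma)\quad(n\ge n_1),\qquad \limsup_{n\to\infty}d_n^{1/n}\le\lambda_0^{-\beta(\Sigma)}.
\]
\end{theorem}

By \eqref{eq:cheb}, this contains \cite[Corollary~2.19]{BBPT}. The second term of the minimum in (b) involves only the approximating spectrum, so it can be evaluated without knowing the limit.

\subsection{Second main result: Optimality in dimension one}\label{subsec:setting}

Let $S$ be a primitive substitution on $\Aa^\Z$ of constant length $\lambda_0\ge2$, and let
\begin{equation}\label{eq:H1}
(H_\omega\psi)(j)=\psi(j+1)+\psi(j-1)+V_\omega(j)\psi(j),\qquad V_\omega(j)=f\big(\omega(j-R),\dots,\omega(j+R)\big),
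\end{equation}
with $R\in\N$ and a real function $f$. We assume that $V_\omega$ is not periodic for $\omega\in\Omega(S)$. The spectrum $\Sigma$ of $H_\omega$ is the same for all $\omega\in\Omega(S)$.

A \emph{word} $w$ is the restriction of some $V_\omega$, $\omega\in\Omega(S)$, to a finite interval of integers, taken up to translation. By (P3), there is $C_0\in\N$ such that every word of length $C_0L$ contains all words of length $L$. Let $H_w$ be the restriction of $H_\omega$ to the interval. Let $\Pi_w(z)$ be the transfer matrix, that is, the ordered product of the matrices $\left(\begin{smallmatrix}z-w(j)&-1\\1&0\end{smallmatrix}\right)$. We use three known results.

\begin{enumerate}[(K1)]
\item The set $\Sigma$ has Lebesgue measure zero \cite{Len02}.
\item A real number $E$ lies in $\Sigma$ if and only if $H_\omega u=Eu$ has a bounded solution $u\ne0$ for some $\omega\in\Omega(S)$ (Johnson's theorem, see \cite{DF22}).
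\item As $|w|\to\infty$, the normalized eigenvalue counting measures of $H_w$ converge weakly to a probability measure $\mathcal N$ on $\Sigma$. The Lyapunov exponent $\gamma$ satisfies
\[
0\le\gamma(z)=\int\log|z-t|\,d\mathcal N(t)\le L^{-1}\max_{|w|=L}\log\|\Pi_w(z)\|
\]
for $z\in\C$ and $L\in\N$ (the Thouless formula and subadditivity, see \cite{DF22}).
\end{enumerate}

In particular, $\gamma$ is positive and harmonic on $\C\setminus\Sigma$, symmetric under conjugation, and increasing in $|\im z|$. Put $\gamma_*(\eps):=\min_{E\in\R}\gamma(E+i\eps)$.

\begin{theorem}\label{thm:exact}
In this setting, let $\omega_0$ be periodic and suppose that $d_n=d_H(\sigma_n,\Sigma)\to0$. Then
\[
\limsup_{n\to\infty}d_n^{1/n}=\lambda_0^{-\beta(\Sigma)},\qquad
\frac1{\beta(\Sigma)}=\limsup_{\eps\downarrow0}\frac{\log\gamma_*(\eps)}{\log\eps}.
\]
More precisely, put $D_n:=\sum_{m\ge n}\lambda_0^{m-n}d_m$. There are $A,C,\eps_0>0$ such that, for all large $n$ and $0<\eps\le\eps_0$,
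\begin{equation}\label{eq:converse}
\eps\ge CD_n\ \text{ and }\ k\ge\lambda_0^n\log^A(1/\eps)\qquad\Longrightarrow\qquad\varrho_k(\Sigma)\le\eps .
\end{equation}
If $\Sigma$ is porous, then \eqref{eq:converse} holds with $d_n$ in place of $D_n$.
\end{theorem}

The value $\beta(\Sigma)=\infty$ is allowed. Non-periodicity cannot be dropped, as a constant potential shows.

Two quantities enter the proof and the examples. Let $E\in\R$ and let $w$ be a word on the interval $I$. For $|w|\ge3$, put
\[
\nu(E,w):=\min\big\{\|(H_w-E)\psi\|\ \big|\ \|\psi\|=1,\ \psi\text{ vanishes at both endpoints of }I\big\},
\]
and set
\[
\nu_E(L):=\max_{|w|=L}\nu(E,w),\qquad\theta(L):=\sup_{E\in\Sigma}\nu_E(L).
\]
Next, let $u_1,u_2$ be real solutions of $H_\omega u=Eu$, normalized so that $s(j,k):=u_1(j)u_2(k)-u_1(k)u_2(j)$ satisfies $s(j,j+1)=1$. The function $s$ does not depend on this choice. Writing $\|\cdot\|_I$ for the norm of $\ell^2(I)$, we define $\ell(E,w)\ge0$ by
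\begin{equation}\label{eq:ell}
\ell(E,w)^2:=\sum_{j,k\in I,\ j<k}s(j,k)^2=\|u_1\|_I^2\|u_2\|_I^2-\langle u_1,u_2\rangle_I^2 .
\end{equation}

\subsection{The rate for the subshifts}

The next result turns \cite[Theorem~2.18]{BBPT} into an asymptotic equality for periodic $\omega_0$. A matching lower bound is given in \cite[Remark~5.9]{BBPT} for $\Z^d$. For other lattices, the lower bound in \cite[Proposition~5.8]{BBPT} involves a box dimension.

\begin{theorem}\label{thm:subshift}
Let $S$ be a primitive substitution on $\Aa^\Gamma$ with $\Omega(S)$ infinite. If $\omega_0$ is periodic and $\delta_n\to0$, then $\lim_{n\to\infty}\lambda_0^n\delta_n$ exists and lies in $(0,\infty)$.
\end{theorem}

\section{Applications of the theory}\label{sec:appl}

\subsection{Gap edges and porous spectra}

In this subsection, $\Gamma$, $S$ and $H$ are arbitrary, and $\sigma_n\to\Sigma$.

\begin{cor}\label{cor:edges}
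Let $n$ be large. If $(a,b)\subseteq[-2M,2M]$ is disjoint from one of the sets $\sigma_n,\Sigma$, then every $E\in(a,b)$ in the other set satisfies
\[
(E-a)(b-E)\le C\lambda_0^{-2n}.
\]
Thus $\min\Sigma$, $\max\Sigma$ and the endpoints of each fixed gap of $\Sigma$ are approximated with error $O(\lambda_0^{-2n})$.
\end{cor}

\begin{proof}
The polynomial $Q(x)=1+(x-a)(b-x)/(8M^2)$ maps $[-M,M]\setminus(a,b)$ into $[-1,1]$. Apply Theorem~\ref{thm:upper}~(a) to $\mathsf T_j\circ Q$ with $j=\lfloor k_n/2\rfloor$. Since $\mathsf T_j(1+t)\ge1+j^2t$ for $t\ge0$, we get $j^2(E-a)(b-E)\le2M^2$. For the last assertion, apply this to a gap of $\Sigma$ and to the gap of $\sigma_n$ containing its midpoint. The two unbounded gaps, cut off at $\pm2M$, are treated in the same way.
\end{proof}

\begin{cor}\label{cor:porous}
If $\Sigma$ is porous with constant $\pi_0$, then $d_n\le C\lambda_0^{-(1+\delta)n}$, where $\delta>0$ depends only on $\pi_0$.
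\end{cor}

\begin{proof}
Let $\eps=2^{-j}$ with $j\in\N$, and $\tau=\pi_0\eps/8$. Let $G_\tau$ be the Green function of the closed $\tau$-neighborhood of $\Sigma$ in $\C$, with pole at infinity. The function $u(z)=G_\tau(z+i\tau)$ is harmonic in the upper half-plane and grows logarithmically. So for $E\in\R$,
\[
\phi(y):=\frac{u(E+iy)}y=\frac1\pi\int_\R\frac{u(t)\,dt}{(t-E)^2+y^2}.
\]
Let $\eps\le y\le1$. The interval $[E,E+y]$ contains an interval of length $\pi_0y$ that misses $\Sigma$. On its middle half, Harnack's inequality gives $u(t)\ge c\,u(E+iy)$. Inserting this in the integral for $\phi(y/2)-\phi(y)$, whose integrand is non-negative, we obtain $\phi(y/2)\ge2^{\delta'}\phi(y)$. Here $\delta'\in(0,1)$ depends only on $\pi_0$.

Comparison with the Green function of a fixed rectangle gives $\phi(1)\ge c$. Therefore $G_\tau(E+i(\eps+\tau))\ge c\eps^{1-\delta'}$ for all $E$. Lemma~\ref{lem:BW} below yields $\varrho_k(\Sigma)\le2\eps$ for $k\ge C\eps^{\delta'-1}\log(1/\eps)$. Hence $\beta(\Sigma)\ge1/(1-\delta')>1$, and Theorem~\ref{thm:upper} applies.
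\end{proof}

\subsection{The examples in dimension one}\label{subsec:1d}

\begin{proof}[Proof of Proposition~\ref{prop:guide}]
(a) Write $S^n(0)=W_nx_n$, where $x_n$ is the last letter. By induction, $S^n(1)=W_nx_{n+1}$, $x_{n+1}=1-x_n$ and $W_{n+1}=W_nx_nW_n$, and $W_n$ begins and ends with $0$. Let $U_n$ be the potential on the first $2^n-2$ sites of $W_n$. Then
\[
U_{n+2}=U_n\,Y\,U_n\,Y'\,U_n\,Y\,U_n,\qquad\{Y,Y'\}=\{(0,0),(-g,g)\}.
\]
Fix $E\in\R$. A direct computation gives $\tr(\Pi_Y(E)\Pi_{Y'}(E)^{-1})=2+g^2$.

For $n\ge2$, put $\ell_n:=\ell(E,U_n)\ge1$. Choose the normalized pair $u_1,u_2$ so that it is orthogonal on $U_n$, with both squared norms equal to $\ell_n$. Let $Z$ be its matrix of initial values at the left end of $U_n$. The same initial values define such a pair for each of the four copies of $U_n$ in $U_{n+2}$. Two of these pairs differ by a matrix $B\in SL_2(\R)$. The sum of $s(j,k)^2$, with $j$ in one copy and $k$ in the other, equals $\ell_n^2\|B\|_{HS}^2\ge2\ell_n^2$, where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.

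For the first and second copies, $B=B_Y:=Z^{-1}\Pi_Y\Pi_{U_n}Z$. For the second and third, $B=B_{Y'}$. Moreover,
\[
\|B_Y\|_{HS}^2+\|B_{Y'}\|_{HS}^2\ge2\tr(B_YB_{Y'}^{-1})=4+2g^2 .
\]
Adding the contributions of the four copies and of the six pairs of copies gives $\ell_{n+2}^2\ge(16+2g^2)\ell_n^2$.

By linear repetitivity, $\ell(E,w)\ge c|w|^b$ for all long words, with $b=\frac14\log_2(16+2g^2)$. Lemma~\ref{lem:ell}~(b) gives $\theta(L)\le CL^{-b}$. By Proposition~\ref{prop:poly}, $\varrho_k(\Sigma)\le Ck^{-b}\log^{A}k$ for some $A$. Now apply Theorem~\ref{thm:upper}.

(b) We use the special energies of \cite{AP89}. Let $E(E-g)=2$. The transfer matrices of $S(0)$ and $S(1)$ have trace zero, so their squares are $-1$. Hence the transfer matrices of $S^3(0)$ and $S^3(1)$ are the identity, and $\Pi_w(E)$ is bounded over all words $w$. Thus $E\in\Sigma$ and $\ell(E,w)\le C|w|$. Lemma~\ref{lem:ell}~(a) gives $\theta(L)\ge c/L$. By Proposition~\ref{prop:count}, $\sum_{m\ge n}2^md_m\ge c$ for all large $n$, so the series diverges.
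\end{proof}

\subsection{Two examples in dimension two}

\begin{example}\normalfont
The bound of Theorem~\ref{thm:upper} can be attained up to a constant for all large $n$. Let $S(0)$ be the $3\times3$ block with a single $1$ in the center. Let $S(1)$ have ones in the middle row and zeros elsewhere. Let $H_\omega$ be the adjacency operator of the graph that joins horizontally neighboring ones, and let $\omega_0\equiv0$.

The maximal horizontal runs of ones in $S^n(\omega_0)$ have the lengths $3^j$ with $j<n$. So $\sigma_n$ has at most $3^n$ points and converges to $\Sigma=[-2,2]$. Hence $d_n\ge2\cdot3^{-n}$.
\end{example}

\begin{example}\label{ex:fail}\normalfont
The equality in Theorem~\ref{thm:exact} fails on $\Z^2$. Take the $2\times2$ block substitution both of whose rows are given by period doubling. Let $\omega_0\equiv0$, and use $H_V$ with $V(x)=g\,(\omega(x)-\omega(x+e_1))$. All spectra are obtained from those of Proposition~\ref{prop:guide}~(a) by adding $[-2,2]$. Thus $\beta(\Sigma)=1$, while $\limsup_n d_n^{1/n}<1/2$.
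\end{example}

\section{Proof of the first main result}\label{sec:upper}

\subsection{Comparison of polynomial norms}

We call compact sets $K,K'\subseteq\R$ \emph{$k$-equivalent} if $\frac45\|P\|_K\le\|P\|_{K'}\le\frac54\|P\|_K$ whenever $\deg P\le k$.

\begin{lemma}\label{lem:norm}
There are $c_1,r_0>0$ such that, if $r\ge r_0$ and $W(\omega)_{B(e,r)}=W(\rho)_{B(e,r)}$, then $\sigma(H_\omega)$ and $\sigma(H_\rho)$ are $\lfloor c_1r\rfloor$-equivalent.
\end{lemma}

\begin{proof}
Let $c_1<1/R$, $L=(1-c_1R)r$ and $\deg P\le c_1r$. The operator $1_{B(x,L)}P(H_\rho)$ equals $1_{B(x,L)}P(H_\rho)1_{B(x,r)}$ and depends only on $\rho|_{B(x,r)}$. This patch occurs in $\omega$. Hence
\[
\|1_{B(x,L)}P(H_\rho)\psi\|^2\le\|P(H_\omega)\|^2\,\|1_{B(x,r)}\psi\|^2,\qquad\psi\in\ell^2(\Gamma).
\]
Summing over $x\in\Gamma$ gives $|B(e,L)|\,\|P(H_\rho)\|^2\le|B(e,r)|\,\|P(H_\omega)\|^2$. By (P1), $|B(e,r)|/|B(e,L)|\le25/16$ if $c_1$ is small and $r$ is large. The spectral theorem and symmetry finish the proof.
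\end{proof}

\begin{lemma}\label{lem:haus}
If $K$ and $K'$ are $k$-equivalent, then $d_H(K,K')\le6\varrho_k(K)$.
\end{lemma}

\begin{proof}
Let $E$ belong to one of the two sets and have distance $r>0$ from the other. Let $\eps>0$, $z=E+i\eps$ and $P$ be such that $\deg P\le k$, $P(z)=1$ and $\|P\|_K<1/2$. Then $|P|<5/8$ on $K\cup K'$. The polynomial $Q(x)=(1-P(x))/(x-z)$ satisfies $|Q(E)|\ge3/(8\eps)$, and $|Q|\le13/(8r)$ on the other set. So $3/(8\eps)\le\frac54\cdot13/(8r)$, which gives $r\le6\eps$. Take the infimum over such $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The first step is the pigeonhole argument of \cite{Poll}. Put $n_*=2^{|\Aa^T|}$ and $p=n_*!$. Two of the sets $W(S^n(\omega_0))_T$, $0\le n\le n_*$, coincide, and the difference of their indices divides $p$. By (P2) and transitivity, for large $n$ and all $j\ge0$ the configurations $S^n(\omega_0)$ and $S^{n+jp}(\omega_0)$ have the same patches on balls of radius $\lambda_0^{n-n_*}/C_T$.

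By Lemma~\ref{lem:norm}, $\sigma_n$ and $\sigma_{n+jp}$ are $k_n$-equivalent for a suitable $c$. Lemma~\ref{lem:haus} and \eqref{eq:cheb} show that $(\sigma_{n+jp})_j$ is a Cauchy sequence, so $\Sigma_n$ exists. Letting $j\to\infty$ gives (a). Part (b) follows from Lemma~\ref{lem:haus}, applied in both orders.
\end{proof}

\subsection{Estimating the resolution}

For a nonempty compact $K\subseteq[-M,M]$, let $K_\tau$ be its closed $\tau$-neighborhood in $\C$. Let $G_\tau$ be the Green function of $\C\setminus K_\tau$ with pole at infinity. It is continuous and vanishes on $K_\tau$. The next lemma is a quantitative form of the Bernstein--Walsh theorem, see \cite{Ran95}.

\begin{lemma}\label{lem:BW}
Let $0<\tau<\eps\le1$ and $E\in\R$. If $k\,G_\tau(E+i\eps)>\log(8M/\tau)$, then $\varrho_k(K,E)\le\eps$.
\end{lemma}

\begin{proof}
If $|E|>2M$, take $P(x)=x$. Otherwise put $z_0=E+i\eps$. Let $\mu$ be a complex measure on $K$ of norm at most one that annihilates all polynomials of degree less than $k$. Its Cauchy transform $F(z)=\int(x-z)^{-1}d\mu(x)$ is $O(|z|^{-k-1})$ at infinity, and $|F|\le1/\tau$ on $\partial K_\tau$. The maximum principle for $\log|F|+kG_\tau$ gives $|F(z_0)|\le\tau^{-1}e^{-kG_\tau(z_0)}$.

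By the Hahn--Banach theorem, some $Q$ with $\deg Q<k$ satisfies $|(x-z_0)^{-1}-Q(x)|<1/(8M)$ on $K$. Since $|x-z_0|\le4M$ there, $P(x)=1-(x-z_0)Q(x)$ has $P(z_0)=1$ and $\|P\|_K<1/2$.
\end{proof}

\section{Proof of the second main result}\label{sec:exact}

We work in the setting of Section~\ref{subsec:setting}. We first show that fast convergence forces $\theta$ to be small. This makes the Lyapunov exponent large away from $\Sigma$, and from that we obtain the required polynomials.

\subsection{Approximate eigenfunctions}

If $\psi$ vanishes at the endpoints of the interval carrying $w$ and is extended by zero, then $(H_w-E)\psi=(H_\omega-E)\psi$. Thus $\nu(E,w)$ is positive, is at least $\dist(E,\Sigma)$, and does not increase when $w$ is extended. In particular, $\nu_E$ is non-increasing, and
\begin{equation}\label{eq:LR}
\nu_E(C_0L)\le\nu(E,w)\qquad\text{for }3\le|w|\le L.
\end{equation}
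By \eqref{eq:ell}, $\ell^2$ is the determinant of a $2\times2$ Gram matrix. Minkowski's determinant inequality therefore gives $\ell(E,ww')\ge\ell(E,w)+\ell(E,w')$.

\begin{lemma}\label{lem:ell}
Let $L\ge3$ and $|w|\ge3$.
\begin{enumerate}[(a)]
\item $\ell(E,w)\,\nu(E,w)\ge1$ for all $E\in\R$.
\item $\nu_E(3C_0L)\le2/\min_{|w|=L}\ell(E,w)$ for $E\in\Sigma$.
\item $\nu_E(12C_0L)\le\frac12\nu_E(L)$ for $E\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h$ supported in the interval $I$, put $(\mathcal Vh)(k)=\sum_{j<k}s(j,k)h(j)$. This is the solution of $(H_\omega-E)\psi=h$ that vanishes for $k\le\min I$. On $\ell^2(I)$, the Hilbert--Schmidt norm of $\mathcal V$ is $\ell(E,w)$. This proves (a).

(b) By (K2), there are $\omega\in\Omega(S)$ and a bounded real solution $u\ne0$. Let $I$ be an interval of length $L$, carrying the word $w$. Take $u_2=u$ and choose $u_1$ orthogonal to $u$ on $I$. For $h_I:=1_Iu_1/\|u_1\|_I^2$ we have $\sum_jh_I(j)s(j,k)=u(k)$. Hence $\mathcal Vh_I$ vanishes for $k\le\min I$ and equals $u$ for $k\ge\max I$. Moreover, $\|h_I\|=\|u\|_I/\ell(E,w)$.

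Partition $\Z$ into intervals of length $L$. As $u$ is bounded, there are three consecutive ones $I_-,I_0,I_+$ with $\|u\|_{I_\pm}^2\le2\|u\|_{I_0}^2$. The function $\psi=\mathcal Vh_{I_-}-\mathcal Vh_{I_+}$ is supported in their union, vanishes at its endpoints, and equals $u$ on $I_0$. Therefore
\[
\|(H_\omega-E)\psi\|=\|h_{I_-}-h_{I_+}\|\le2\|\psi\|\big/\min_{|w|=L}\ell(E,w).
\]
Now use \eqref{eq:LR}.

(c) By (a) and superadditivity, every word of length $4L$ has $\ell(E,w)\ge4/\nu_E(L)$. Apply (b) with $4L$ in place of $L$.
\end{proof}

We record two links between $\nu$ and eigenvalues.
\begin{enumerate}[(E1)]
\item If $H_w$ has three eigenvalues in $[E-r,E+r]$, then $\nu(E,w)\le r$. Indeed, the span of the eigenvectors contains a unit vector vanishing at both endpoints. Consequently, an interval disjoint from $\Sigma$ contains at most two eigenvalues of $H_w$.
\item If $|w|=mL$, then $H_w$ has at least $m$ eigenvalues within distance $\nu_E(L)$ of $E$. Indeed, cut $w$ into $m$ words of length $L$ and take a minimizer $\psi_i$ in each. The $\psi_i$ have disjoint supports, and so do the $(H_w-E)\psi_i$. The min-max principle applies to their span.
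\end{enumerate}

\begin{lemma}\label{lem:gap}
For $E\in\Sigma$ and $L\ge3$, there is $x\in\Sigma$ with $\nu_E(7L)\le|x-E|\le\nu_E(L)$.
\end{lemma}

\begin{proof}
Put $r=\nu_E(L)$. Choose $x\in\Sigma\cap[E-r,E+r]$ with $r':=|x-E|$ maximal. Let $|w|=7L$. By (E2), $H_w$ has at least seven eigenvalues in $[E-r,E+r]$. By (E1), each of the intervals $[E-r,E-r')$ and $(E+r',E+r]$ contains at most two of them. So three lie in $[E-r',E+r']$, and (E1) gives $\nu(E,w)\le r'$.
\end{proof}

\subsection{Counting gaps}

\begin{proposition}\label{prop:count}
Let $\omega_0$ be periodic and $d_n\to0$. There are $C_1\in\N$ and $C>0$ such that $\theta(C_1\lambda_0^n)\le CD_n$ for all large $n$. If $\Sigma$ is porous, then $\theta(C_1\lambda_0^n)\le Cd_n$.
\end{proposition}

\begin{proof}
Let $q$ be a period of $\omega_0$, let $\lambda_0^n\ge2R+3$, and fix $E\in\Sigma$. Put
\[
L=C_0\lambda_0^n,\qquad J=(E-\nu_E(L),E+\nu_E(L)),\qquad N=(4+4R)q+1 .
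\]

\underline{Step 1:} \emph{For $m\ge n$, at most $N\lambda_0^{m-n}$ gaps of $\Sigma$ contained in $J$ are longer than $2d_m$.}

One period of $S^m(\omega_0)$ consists of $q\lambda_0^{m-n}$ blocks $S^n(a)$. Delete $R$ sites at both ends of every block. This compresses the periodic and the antiperiodic Floquet matrix to a direct sum of $q\lambda_0^{m-n}$ matrices $H_w$, where the $w$ are words with $3\le|w|\le\lambda_0^n$. By \eqref{eq:LR} and (E1), each $H_w$ has at most two eigenvalues in $J$. By interlacing, each of the two Floquet matrices has at most $(2+2R)q\lambda_0^{m-n}$ eigenvalues in $J$. Every boundary point of $\sigma_m$ is an eigenvalue of one of them.

The midpoint of a gap longer than $2d_m$ is not in $\sigma_m$, while its endpoints are within distance $d_m$ of $\sigma_m$. So a boundary point of $\sigma_m$ lies between the midpoints of any two such gaps. This proves Step~1.

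\underline{Step 2:} \emph{The gaps in $J$ of length at most $2d_n$ have total length at most $2N\lambda_0D_n$.}

Since $d_m\to0$, the length of each such gap lies in $(2d_{m+1},2d_m]$ for some $m\ge n$. By Step~1, the total length is at most $\sum_{m\ge n}N\lambda_0^{m+1-n}\,2d_m$.

\underline{Step 3:} Put $L_i=(84C_0)^iL$. For $1\le i\le N+2$, Lemma~\ref{lem:gap} provides $x_i\in\Sigma$ with $\nu_E(7L_i)\le|x_i-E|\le\nu_E(L_i)$. By Lemma~\ref{lem:ell}~(c), all $x_i$ lie in $J$, and
\[
|x_{i+1}-E|\le\nu_E(L_{i+1})\le\tfrac12|x_i-E|.
\]
So the $x_i$ have mutual distances at least $\nu_E(L_{N+2})$.

These points bound $N+1$ intervals with disjoint interiors. By Step~1, one of these intervals contains no gap longer than $2d_n$. By (K1), its length is the sum of the lengths of its gaps. Step~2 now gives $\nu_E(L_{N+2})\le2N\lambda_0D_n$. If $\Sigma$ is porous, the same interval has length at most $2d_n/\pi_0$. Finally, $L_{N+2}/\lambda_0^n$ does not depend on $E$ or $n$.
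\end{proof}

\subsection{Bounds on the Lyapunov exponent}

\begin{lemma}\label{lem:lower}
Let $\eps>0$ and $L\ge3$. If $\nu_E(L)\le\eps$, then $\gamma(E+i\eps)\ge1/(3L)$. If $\theta(L)\le\eps$, then $\gamma_*(\eps)\ge c/L$.
\end{lemma}

\begin{proof}
By (E2) and (K3), $\mathcal N([E-\eps,E+\eps])\ge1/L$. Hence
\[
\gamma(E+i\eps)\ge\gamma(E+i\eps)-\gamma(E)=\frac12\int\log\Big(1+\frac{\eps^2}{(t-E)^2}\Big)d\mathcal N(t)\ge\frac{\log2}{2L}.
\]
Now let $\theta(L)\le\eps$. Let $z$ with $\im z\ge0$ have distance $\eps$ from $\Sigma$, with nearest point $x\in\Sigma$. The path from $z$ through $\re z+i\eps$ to $x+i\eps$ has length at most $2\eps$ and stays at distance at least $\eps$ from $\Sigma$. So $\gamma(z)\ge c/L$ by Harnack's inequality. By symmetry and the minimum principle, this holds whenever $\dist(z,\Sigma)\ge\eps$.
\end{proof}

Transfer matrices need not be bounded on $\Sigma$. The next lemma limits their growth uniformly in the energy and in the initial scale. Put $F_x(L):=\max_{|w|\le L}\log\|\Pi_w(x)\|$.

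\begin{lemma}\label{lem:growth}
There is $\delta\in(0,1)$ such that $F_x(mL)\le Cm^{1-\delta}(F_x(L)+1)$ for all $x\in\Sigma$ and $m,L\in\N$.
\end{lemma}

\begin{proof}
Take a bounded real solution $u\ne0$ as in (K2), and put $U(j)=(u(j),u(j-1))$. Choose $j$ with $|U(j)|\ge\frac12\sup|U|$. Let $\Pi_-$ and $\Pi_+$ be the transfer matrices from $j-2L$ to $j$ and from $j$ to $j+2L$. At these three sites, use positively oriented orthonormal bases whose first vector is $U/|U|$. Then
\[
\Pi_\pm=\begin{pmatrix}a_\pm&b_\pm\\0&1/a_\pm\end{pmatrix},\qquad a_-\ge\tfrac12,\quad0<a_+\le2 .
\]
Multiplying out gives $\|\Pi_+\Pi_-\|\le5\max\|\Pi_\pm\|$. So some word $w_0$ of length $4L$ has $\log\|\Pi_{w_0}(x)\|\le2F_x(L)+2$.

Put $N=4C_0+1$. A word of length at most $(N-1)L$ splits into at most $N-1$ pieces of length at most $L$. A word with length in $((N-1)L,NL]$ contains $w_0$, and what remains splits into at most $N-3$ such pieces. Therefore $F_x(NL)+1\le(N-1)(F_x(L)+1)$. Iterating gives the claim with $1-\delta=\log(N-1)/\log N$.
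\end{proof}

\begin{lemma}\label{lem:near}
Put $t=\log(1/\eps)$, $m=\lceil t^{3/\delta}\rceil$ and $\tau=e^{-m}$. If $\eps$ is small, then
\[
\gamma(z)\le Ct^{-2}\,\gamma(\re z+i\eps)\qquad\text{whenever }\dist(z,\Sigma)\le\tau .
\]
\end{lemma}

\begin{proof}
Let $x\in\Sigma$ with $|z-x|\le\tau$. Let $L_x$ be the least $L$ with $\min_{|w|=L}\ell(x,w)\ge2/\eps$. Since $\lfloor|w|/2\rfloor\le\ell(x,w)\le C^{|w|}$, we have $ct\le L_x\le5/\eps$. Lemmas~\ref{lem:ell}~(b) and~\ref{lem:lower} give
\begin{equation}\label{eq:Lx}
\gamma(x+i\eps)\ge c/L_x .
\end{equation}

By minimality of $L_x$ and linear repetitivity, all words of length $\lfloor(L_x-1)/C_0\rfloor$ have $\ell(x,w)<2/\eps$. The entries of $\Pi_w(x)$ are, up to sign, values of $s$. So $\|\Pi_w(x)\|\le\ell(x,w')$, where $w'$ extends $w$ by one site on each side. Hence $F_x(L')\le\log(2/\eps)$ for $L':=\lfloor(L_x-1)/C_0\rfloor-2\ge cL_x$. Lemma~\ref{lem:growth} yields
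\[
F:=F_x(mL')\le Cm^{1-\delta}t\le Cmt^{-2}.
\]

For $|w|=mL'$, expanding the product $\Pi_w(z)$ in powers of $z-x$ gives $\|\Pi_w(z)\|\le e^F\exp(e^FmL'\tau)$. For small $\eps$ we have $e^FmL'\tau\le1$, because $m\ge t^3$ and $L'\le5/\eps$. By (K3),
\[
\gamma(z)\le\frac{F+1}{mL'}\le\frac{Ct^{-2}}{L_x}.
\]
Combine this with \eqref{eq:Lx} and with Harnack's inequality $\gamma(x+i\eps)\le C\gamma(\re z+i\eps)$.
\end{proof}

\subsection{From the Lyapunov exponent to polynomials}

\begin{proposition}\label{prop:poly}
There are $A,\eps_0>0$ such that, for $0<\eps\le\eps_0$, each of the following conditions implies $\varrho_k(\Sigma)\le\eps$.
\begin{enumerate}[(a)]
\item $k\,\gamma_*(\eps)\ge\log^A(1/\eps)$.
\item $\theta(L)\le\eps$ and $k\ge L\log^A(1/\eps)$ for some $L\ge3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $t,m,\tau$ and the constant $\eta=Ct^{-2}$ from Lemma~\ref{lem:near}. Let $\Sigma_\tau$ and $G_\tau$ be as in Lemma~\ref{lem:BW}, for $K=\Sigma$. We claim that
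\begin{equation}\label{eq:half}
G_\tau(E+i\eps)\ge\tfrac12\gamma(E+i\eps),\qquad E\in\R.
\end{equation}
The function $v=\gamma-G_\tau$ is bounded and harmonic outside $\Sigma_\tau$, and it equals $\gamma$ on $\partial\Sigma_\tau$. Hence $0\le v\le C\eta$. For $y\ge\eps$, put
\[
\Phi(y):=\sup_{E\in\R}\frac{v(E+iy)}{\gamma(E+iy)}.
\]
If $y\ge2$, then $\gamma(E+iy)\ge\log2$, so $\Phi(y)\le C\eta$.

Fix $E\in\R$ and $y\ge\eps$. On the strip $|\im z|\le2y$, the harmonic function $\phi(z)=\re\cosh\frac{z-E}{2y}$ satisfies $\phi(z)\ge\cos(1)\cosh\frac{\re z-E}{2y}$. Harnack's inequality in the upper half-plane gives
\[
\gamma(x+iy)\le\big(2+(x-E)^2/y^2\big)\,\gamma(E+iy),\qquad x\in\R.
\]
Together with Lemma~\ref{lem:near} and monotonicity in $\im z$, this shows that on $\partial\Sigma_\tau$,
\[
v(z)\le\eta\,\gamma(\re z+iy)\le C\eta\,\gamma(E+iy)\,\phi(z).
\]
On the lines $|\im z|=2y$ we have $v\le\Phi(2y)\gamma$. Also, $v$ is bounded, while $\phi\to\infty$ at both ends of the strip. By the maximum principle,
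\[
v\le\Phi(2y)\,\gamma+C\eta\,\gamma(E+iy)\,\phi
\]
on the strip with $\Sigma_\tau$ removed. Evaluating at $E+iy$, where $\phi\le1$, gives $\Phi(y)\le\Phi(2y)+C\eta$. After $O(t)$ doublings we obtain $\Phi(\eps)\le C\eta t\le C/t$. This proves \eqref{eq:half} for small $\eps$.

Since $\log(8M/\tau)\le Ct^{3/\delta}$, Lemma~\ref{lem:BW} and \eqref{eq:half} prove (a) with $A=3/\delta+1$. Part (b) follows from (a) and Lemma~\ref{lem:lower}, after increasing $A$ and decreasing $\eps_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Propositions~\ref{prop:count} and~\ref{prop:poly}~(b) give \eqref{eq:converse} and its porous version. The constant $C_1$ is absorbed by increasing $A$.

Define $b_*$ by $\limsup_n d_n^{1/n}=\lambda_0^{-b_*}$. Theorem~\ref{thm:upper} gives $b_*\ge\beta(\Sigma)\ge1$. If $1<b<b_*$, then $d_n\le C\lambda_0^{-bn}$, and hence $D_n\le C\lambda_0^{-bn}$. By \eqref{eq:converse}, $\varrho_k(\Sigma)\le C\lambda_0^{-bn}$ for $k\ge Cn^A\lambda_0^n$. So $\beta(\Sigma)\ge b$, and we conclude that $b_*=\beta(\Sigma)$.

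Let $\alpha=\limsup_{\eps\downarrow0}\log\gamma_*(\eps)/\log\eps$. For $a>\alpha$ and small $\eps$ we have $\gamma_*(\eps)\ge\eps^a$, so $\beta(\Sigma)\ge1/a$ by Proposition~\ref{prop:poly}~(a). Conversely, the maximum principle gives $|P|\le\|P\|_\Sigma\,e^{k\gamma}$ for $\deg P\le k$. Thus $\varrho_k(\Sigma)<\eps$ implies $\gamma_*(\eps)\ge(\log2)/k$. Taking $\eps=k^{-b}$ with $0<b<\beta(\Sigma)$ and using monotonicity of $\gamma_*$, we get $\alpha\le1/b$. Hence $\alpha=1/\beta(\Sigma)$.
\end{proof}

\section{The rate of convergence of the subshifts}\label{sec:subshift}

Let $\omega_0$ be periodic, with stabilizer $\Lambda$, and write $|x|=d(e,x)$. Choose $R_0$ such that $\Lambda$ and $\Gamma$ are generated by their elements with $|x|<R_0$, and such that every point of $\mathbb G$ has distance less than $R_0$ from $\Lambda$. Put $\rho=S^n(\omega_0)$ and $R_n=\lambda_0^nR_0$. Then $\rho$ is invariant under $\Lambda_n=D^n[\Lambda]$. This group is generated by elements with $|x|<R_n$, and $\Gamma=\Lambda_nB(e,R_n)$.

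As in the Fine--Wilf theorem, a local period on a sufficiently large ball is a global period.

\begin{lemma}\label{lem:FW}
For each $s\ge1$ there is $N(s)\ge1$, independent of $n$, with the following property. If $g\in\Gamma$, $|g|\le sR_n$ and $\rho(gx)=\rho(x)$ for $|x|<N(s)R_n$, then $\rho(gx)=\rho(x)$ for all $x\in\Gamma$.
\end{lemma}

\begin{proof}
We prove this for $g$ in the $i$-th term $\Gamma_i$ of the lower central series, with a constant $N_i(s)$, by downward induction on $i$. It is trivial when $\Gamma_i=\{e\}$. Put $N_i(s)=N_{i+1}(2s+2)+2s+2$.

Let $h\in\Lambda_n$ with $|h|<R_n$, and let $g'=ghg^{-1}h^{-1}\in\Gamma_{i+1}$. Then $|g'|\le(2s+2)R_n$. Removing the four factors one at a time shows that $\rho(g'x)=\rho(x)$ for $|x|<N_{i+1}(2s+2)R_n$. By induction, this holds for all $x$. Therefore $\rho(ghx)=\rho(g'hgx)=\rho(gx)$. So $x\mapsto\rho(gx)$ is $\Lambda_n$-invariant. It agrees with $\rho$ on $B(e,R_n)$, and hence everywhere.
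\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subshift}]
Write $\delta_n=1/(r_n+1)$ and $N=N(2)$. We first show that $r_n\le(N+2)R_n$.

Every element of $\Orb(\rho)$ has the form $x\mapsto\rho(ax)$ with $|a|<R_n$. Suppose that two of them, given by $a$ and $b$, agree on $B(e,(N+1)R_n)$. Then they are equal, by Lemma~\ref{lem:FW} with $g=ab^{-1}$. By invariance, the same holds for every ball of this radius.

Suppose that $r_n>(N+2)R_n$, and let $\omega\in\Omega(S)$. On each ball $B(y,(N+2)R_n)$, the configuration $\omega$ agrees with some $\rho_y\in\Orb(\rho)$. If $d(y,y')<R_n$, then $\rho_y=\rho_{y'}$ by the previous paragraph. Since $B(e,R_n)$ generates $\Gamma$, we get $\omega\in\Orb(\rho)$. So $\Omega(S)$ is finite, a contradiction.

Next, choose $r_+$ with $|x|<r_+$ on $\mathcal F$. For every $\omega$, the set $W(S(\omega))_{B(e,r)}$ is determined by $W(\omega)_{B(e,r/\lambda_0+2r_+)}$. Since $S$ maps the minimal subshift $\Omega(S)$ into itself, it follows that $r_{n+1}\ge\lambda_0(r_n-2r_+)$. With $c_*=2r_+\lambda_0/(\lambda_0-1)$, the sequence $\lambda_0^{-n}(r_n-c_*)$ is therefore non-decreasing. It is bounded by $(N+2)R_0$, and it is eventually positive because $r_n\to\infty$. Its limit is the reciprocal of $\lim_n\lambda_0^n\delta_n$.
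\end{proof}

\end{document}
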